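\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[Partial regularity of generalized Navier-Stokes equations]
{The sharp range of partial regularity for Generalized Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that partial regularity holds for the three-dimensional Navier-Stokes equations with dissipation $(-\triangle)^{\beta}$, $0<\beta<1$, if and only if $\beta\geq 3/4$. For every $\beta<3/4$ and every closed nowhere dense set $K$ of positive times, we construct a force
$$f\in C^{\infty}(\R^{1+3})\cap L^{1}_{t}L^{2}_{x}$$
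for which the Leray-Hopf solution starting from rest is unique, satisfies the local energy equality, and has singular set exactly $K\times\R^{3}$. Thus there may be no Leray-Hopf solution which is regular almost everywhere. When $1/2<\beta<3/4$, the force can be made to vanish on any given ball, and a second example is singular at every positive time. The singularities are produced by small viscous vortex rings, which we follow up to the diffusive time by means of a virial inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with the singular set of finite energy solutions to the generalized Navier-Stokes system in $\R^{1+3}_{+}=(0,\infty)\times\R^{3}$:
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
\partial_{t}u+(-\triangle)^{\beta}u+(u\cdot\nabla)u+\nabla p=f, & \hbox{in}\ \R^{1+3}_{+};\\
\nabla\cdot u=0, & \hbox{in}\ \R^{1+3}_{+};\\
u|_{t=0}=a, & \hbox{in}\ \R^{3},
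\end{array}\right.
\end{equation}
where $0<\beta<1$. Its natural scaling is $u_{\lambda}(t,x)=\lambda^{2\beta-1}u(\lambda^{2\beta}t,\lambda x)$.

For small data and $f=0$, regularity is well understood. Extending the theorem of Koch-Tataru \cite{KT}, Li-Zhai \cite{LZ} showed for $1/2<\beta<1$ that the solution is global and smooth when $a$ is small in the critical space $Q^{\beta,-1}_{\alpha;\infty}$. Yu-Zhai \cite{YZ} later reached the largest critical space $\dot B^{1-2\beta}_{\infty,\infty}$. The hypothesis of \cite{LZ} says that a scale invariant local $L^{2}$ quantity is small at all points and all scales. For large solutions one hopes for a local version of this principle: smallness near one point should give regularity near that point, and hence regularity almost everywhere. The natural class for such a statement is the following.

\begin{definition}\label{def}
Let $a\in L^{2}$ be divergence free and let $f\in L^{1}(0,\infty;L^{2})$.\\
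(i) A \emph{Leray-Hopf solution} is a distributional solution $u\in L^{\infty}_{t}L^{2}_{x}\cap L^{2}_{t}\dot H^{\beta}_{x}$ of (\ref{NS}), weakly continuous in $L^{2}$, such that for all $t>0$
\begin{equation}\label{EI}
\|u(t)\|_{2}^{2}+2\int_{0}^{t}\|u\|_{\dot H^{\beta}}^{2}ds\leq\|a\|_{2}^{2}+2\int_{0}^{t}\langle f,u\rangle ds.
\end{equation}
(ii) It is \emph{suitable} if $u\in L^{3}((0,T)\times\R^{3})$ for all $T$ and, in the sense of distributions,
\begin{equation}\label{LEI}
\partial_{t}|u|^{2}+(-\triangle)^{\beta}|u|^{2}+\mathcal D(u)+\nabla\cdot\big((|u|^{2}+2p_{u})u\big)\leq 2u\cdot Pf.
\end{equation}
Here $P$ is the Helmholtz projection, $R_{j}$ are the Riesz transforms,
$$p_{u}=\sum_{j,k}R_{j}R_{k}(u_{j}u_{k}),\qquad \mathcal D(u)(x)=c_{\beta}\int_{\R^{3}}\frac{|u(x)-u(y)|^{2}}{|x-y|^{3+2\beta}}dy,$$
and $c_{\beta}$ is the constant for which smooth solutions give equality.\\
(iii) The \emph{singular set} $S(u)$ consists of the points of $\R^{1+3}_{+}$ having no neighborhood in which $u$ is essentially bounded.
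\end{definition}

For $\beta=1$, the study of $S(u)$ was begun by Scheffer \cite{Sch}, and Caffarelli-Kohn-Nirenberg \cite{CKN} proved that its one-dimensional parabolic measure vanishes. Tang-Yu \cite{TY} obtained the corresponding result, with dimension $5-4\beta$, for $3/4<\beta<1$. Ren-Wang-Wu \cite{RWW} treated $\beta=3/4$, and Colombo-De Lellis-Massaccesi \cite{CDM} treated $\beta>1$. Below $3/4$ the energy no longer controls the cubic term in (\ref{LEI}), and the theory has stopped there; see the discussion in Kwon-O\.za\'nski \cite{KO}. The same obstacle is pointed out by Dong-Gu \cite{DG} for $\beta=1$ in higher dimensions.

The known constructions of irregular solutions do not decide whether this obstacle is real. The solutions of Colombo-De Lellis-De Rosa \cite{CDD} and De Rosa \cite{DR}, for $\beta<1/3$, are H\"older continuous and so have no singular points. Finite time blow-up with a force has been proved for small $\beta$ in \cite{CMZ} and reported for $\beta=1$ (see the account in \cite{GYS}), but blow-up at one instant is compatible with regularity almost everywhere.

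Two remarks lead us to a counterexample. The first is a count of dimensions. A vortex ring of diameter $\ell$ lives for a time $\ell^{2\beta}$. To cross a unit distance it needs the speed $\ell^{-2\beta}$, hence the energy $\ell^{3-4\beta}$. This tends to zero with $\ell$ exactly when $\beta<3/4$. In that range, arbitrarily large velocities could therefore enter a region from far away at no cost in energy.

The second remark makes this rigorous. Such a ring must be followed over $1/\ell$ diameters, up to its diffusive time, where asymptotic descriptions such as that of Gallay-\v Sver\'ak \cite{GS} are not available. But its shape is irrelevant for our purpose. If an axisymmetric vorticity has one sign, its impulse moves along the axis at a rate bounded below by its energy.

Our results are as follows.
\begin{itemize}
\item Let $0<\beta<3/4$, and let $K$ be a closed nowhere dense set of positive times. There is a $C^{\infty}$ force, arbitrarily small in $L^{1}_{t}L^{2}_{x}$, for which (\ref{NS}) with $a=0$ has exactly one Leray-Hopf solution. This solution is suitable, and
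$$S(u)=K\times\R^{3}.$$
If $\beta>1/2$, the force can be taken to vanish on any given ball for all time (Theorem \ref{main}).
\item Let $1/2<\beta<3/4$. There is such a force for which the unique Leray-Hopf solution is singular along a whole line at every positive time (Theorem \ref{axis}).
\item Let $3/4\leq\beta<1$. For every locally bounded force in $L^{1}_{t}L^{2}_{x}$, the singular set of every suitable solution has measure zero (Theorem \ref{pos}).
\end{itemize}
The complement of $K$ in $(0,\infty)$ may have arbitrarily small measure. By uniqueness, no choice of approximation scheme or admissibility condition can produce a better Leray-Hopf solution. For $1/2<\beta<3/4$, restriction to the ball shows that interior partial regularity fails for the unforced equations. The third statement is essentially known. We include a short proof so that both sides of the threshold are established in the same class.

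Our forces are smooth everywhere, but they are not bounded as $|x|\to\infty$. We make no claim about blow-up when $f$ vanishes on all of $\R^{3}$, and we leave open whether $S(u)$ can have interior points.

Several ingredients come from earlier work. Albritton-Dong \cite{AD} showed that a rough prescribed drift can destroy the local boundedness of a passive scalar by carrying it quickly in from the boundary. Here the fluid must do the carrying itself. Our virial inequality is a localized form of Lamb's formula for the speed of a system of rings \cite{Lamb,Saf}; a related monotonicity appears in Choi-Jeong \cite{CJ}. To return the fluid to rest between two rings, we use a flux estimate in the manner of \cite{CCFS,CS} and the control method of Lebeau-Robbiano \cite{LR}, which Miller \cite{Mi} applied to fractional diffusion.

The paper is arranged as follows. Section 2 collects notation and two standard facts on stability. In Section 3 we prove the virial inequality and construct fast rings of small energy. Section 4 contains the singular solutions, and Section 5 treats $\beta\geq3/4$.

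\section{Notation and Preliminaries}

We write $\|\cdot\|_{q}$ for the norm of $L^{q}(\R^{3})$, $\langle\cdot,\cdot\rangle$ for the inner product of $L^{2}(\R^{3})$, and $B_{R}=B(0,R)$. The relation $U\lesssim V$ stands for $U\leq CV$, and $U\approx V$ for $U\lesssim V\lesssim U$. We denote by $\Pi_{N}$ the Fourier projection onto $\{|\xi|\leq N\}$. The pressure in (\ref{NS}) is
$$p=p_{u}+\pi_{f},\qquad \pi_{f}=\triangle^{-1}\nabla\cdot f.$$
We shall use that
\begin{equation}\label{pif}
\|\pi_{f}\|_{6}\lesssim\|f\|_{2},\qquad |\pi_{f}(x)|\lesssim\|f\|_{1}\quad\hbox{if }\operatorname{dist}(x,\operatorname{supp}f)\geq1.
\end{equation}
The kernel $K_{t}^{\beta}(x)=t^{-3/(2\beta)}K_{1}^{\beta}(t^{-1/(2\beta)}x)$ of $e^{-t(-\triangle)^{\beta}}$ is positive and has integral one. It satisfies (see \cite{MYZ})
\begin{equation}\label{kernel}
|\nabla^{j}K_{t}^{\beta}(x)|\lesssim(t^{1/(2\beta)}+|x|)^{-3-j},\qquad j=0,1.
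\end{equation}

By a \emph{smooth solution} we mean one for which $u$ and $f$ are $C^{\infty}$ functions of time with values in $H^{\infty}=\bigcap_{s}H^{s}$. The usual $H^{s}$ estimates give local existence and uniqueness of smooth solutions. Such a solution can be continued as long as $\|\curl u\|_{\infty}$ stays bounded, since the dissipation has a favorable sign in the argument of Beale-Kato-Majda \cite{BKM}.

\begin{lemma}\label{ws}
Let $u$ be a smooth solution on $[0,T]$ with force $f$. There is a constant $C(u,T)\geq1$ such that every Leray-Hopf solution $\tilde u$ with the same initial value and with force $\tilde f$ satisfies
$$\|\tilde u-u\|_{L^{\infty}(0,T;L^{2})}+\|\tilde u-u\|_{L^{2}(0,T;\dot H^{\beta})}\leq C(u,T)\|\tilde f-f\|_{L^{1}(0,T;L^{2})}.$$
\end{lemma}

\begin{proof}
Use $u$ as a test function for $\tilde u$, and combine the result with (\ref{EI}) and the energy equality of $u$. For $w=\tilde u-u$ this gives
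$$\frac12\|w(t)\|_{2}^{2}+\int_{0}^{t}\|w\|^{2}_{\dot H^{\beta}}ds\leq\int_{0}^{t}\big(\|\nabla u\|_{\infty}\|w\|_{2}^{2}+\|\tilde f-f\|_{2}\|w\|_{2}\big)ds.$$
Gronwall's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{limit}
Let $u_{j}$, $j\geq0$, be smooth solutions on $[0,\infty)$ with zero initial value and forces $f_{j}$, where $f_{0}=0$. Let $T_{j}\uparrow\infty$, and suppose that for $j\geq1$
\begin{equation}\label{fast}
\|f_{j}-f_{j-1}\|_{L^{1}_{t}L^{2}_{x}}+\|u_{j}-u_{j-1}\|_{L^{3}((0,T_{j})\times\R^{3})}\leq2^{-j}\min_{i<j}C(u_{i},T_{i})^{-1}.
\end{equation}
Then (\ref{NS}) with $a=0$ and $f=\lim f_{j}$ has exactly one Leray-Hopf solution $u$. On bounded time intervals $u_{j}\to u$ in $C_{t}L^{2}_{x}\cap L^{2}_{t}\dot H^{\beta}_{x}\cap L^{3}_{t,x}$. The solution $u$ is suitable, with equality in (\ref{EI}) and (\ref{LEI}).
\end{lemma}

\begin{proof}
For $k>j$ we have $C(u_{j},T_{j})\|f_{k}-f_{j}\|_{L^{1}_{t}L^{2}_{x}}\leq2^{-j}$. So the sequence converges in the stated norms, by Lemma \ref{ws} and (\ref{fast}). Then $p_{u_{j}}\to p_{u}$ in $L^{3/2}$ and $\mathcal D(u_{j})\to\mathcal D(u)$ in $L^{1}$, and the equations and both energy equalities pass to the limit. By Lemma \ref{ws} again, any Leray-Hopf solution with force $f$ is within $2^{-j}$ of $u_{j}$ in $L^{\infty}(0,T_{j};L^{2})$. Hence it equals $u$.
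\end{proof}

We also need Kovrijkine's form of the Logvinenko-Sereda inequality.

\begin{theorem}[\cite{Ko}]\label{LS}
Suppose that a measurable set $E\subset\R^{3}$ fills at least a fixed proportion of every cube of some fixed side length. Then there is $C=C(E)$ such that $\|g\|_{2}\leq e^{CN}\|g\|_{L^{2}(E)}$ whenever $N\geq1$ and $g=\Pi_{N}g\in L^{2}$.
\end{theorem}

\section{Propagation of Vortex Rings}

\subsection{Basic Properties of Axisymmetric Flows}
We use cylindrical coordinates $(r,\theta,z)$ and consider axisymmetric fields without swirl, $u=u_{r}(r,z)e_{r}+u_{z}(r,z)e_{z}$. Define $\eta=\eta_{u}$ by
$$\curl u=r\eta\,e_{\theta}.$$
We regard functions of $(r,z)$ as functions of $X=(y,z)\in\R^{4}\times\R$ with $|y|=r$. Throughout this section, integrals without a stated domain are taken over $\R^{5}$.

Since $\triangle(r\eta e_{\theta})=r(\triangle_{X}\eta)e_{\theta}$, the same relation holds for the heat semigroups, and by subordination for $(-\triangle)^{\beta}$. If $u\in L^{2}$ is divergence free, then
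\begin{equation}\label{BS}
u_{r}=-r\partial_{z}\varphi,\quad u_{z}=2\varphi+r\partial_{r}\varphi,\quad\hbox{where }\varphi=G\ast\eta,\quad G(X)=\frac{1}{8\pi^{2}|X|^{3}},
\end{equation}
and
\begin{equation}\label{energy}
\pi\|u\|_{2}^{2}=\int\eta\varphi,\qquad\pi\|\nabla u\|_{2}^{2}=\int\eta^{2}.
\end{equation}
By (\ref{BS}), $2\varphi$ is the mean of $u_{z}$ over a horizontal disc:
\begin{equation}\label{disc}
2\varphi(r,z)=\frac{2}{r^{2}}\int_{0}^{r}u_{z}(s,z)\,s\,ds.
\end{equation}
We lift $u$ to the field $b_{u}=(u_{r}y/r,u_{z})$ on $\R^{5}$. It satisfies
$$\nabla\cdot b_{u}=2u_{r}/r=-2\partial_{z}\varphi.$$

The velocity bound in the next lemma is of the type found in Feng-\v Sver\'ak \cite{FS}.

\begin{lemma}\label{bounds}
Let $0\leq\eta\leq M$ and $\int\eta\leq M$, and let $u$ be given by (\ref{BS}). Then $\|u\|_{H^{1}}$ and the suprema of $|u|$, $|u_{r}/r|$, $\varphi$ and $r\varphi$ are bounded by a constant $C(M)$.
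\end{lemma}

\begin{proof}
Both $G$ and $\nabla G$ lie in $L^{1}(\R^{5})+L^{\infty}(\R^{5})$. This bounds $\varphi$ and $u_{r}/r$, and then (\ref{energy}) bounds $\|u\|_{H^{1}}$. By (\ref{disc}), the Cauchy-Schwarz inequality and the trace theorem,
$$r\varphi(r,z)\lesssim\|u(\cdot,z)\|_{L^{2}(\R^{2})}\lesssim\|u\|_{H^{1}}.$$
Finally, let $\omega=\curl u$, let $x$ be at distance $r$ from the axis, and put $B=B(x,1)$. The two hypotheses give $\|\omega\|_{L^{\infty}(B)}\leq M(1+r)$ and $\|\omega\|_{L^{1}(B)}\lesssim M(1+r)^{-2}$. By the Biot-Savart law,
$$|u(x)|\lesssim\|\omega\|_{2}+\|\omega\|_{L^{\infty}(B)}^{2/3}\|\omega\|_{L^{1}(B)}^{1/3}\leq C(M).\qedhere$$
\end{proof}

For $0\leq\eta_{*}\in C_{0}^{\infty}((0,\infty)\times\R)$, the field
\begin{equation}\label{m}
m=e_{z}\int_{r}^{\infty}s\,\eta_{*}(s,z)ds
\end{equation}
belongs to $C_{0}^{\infty}(\R^{3})$ and has $\eta_{m}=\eta_{*}$. Let $\mathcal F$ be the class of finite sums of forces $h(t)m(x)$, with $m$ of this form and $0\leq h\in C_{0}^{\infty}(0,\infty)$. The global existence below follows the classical argument of Ukhovskii-Yudovich \cite{UY}.

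\begin{lemma}\label{global}
Let $f_{0},g\in\mathcal F$. Then (\ref{NS}) with $a=0$ and $f=f_{0}+g$ has a global smooth solution $u$. It splits as $u=v+w$ into smooth, divergence free, axisymmetric fields without swirl, which vanish at $t=0$. The field $w$ solves
\begin{equation}\label{weq}
\partial_{t}w+(-\triangle)^{\beta}w+P(\curl w\times u)=Pg
\end{equation}
and satisfies
\begin{equation}\label{maxp}
0\leq\eta_{w}\leq\int_{0}^{\infty}\sup\eta_{g}\,dt,\qquad\int\eta_{w}\leq\int_{0}^{\infty}\!\!\int\eta_{f}\,dXdt.
\end{equation}
For every $\phi=\phi(z)$ which is bounded together with two derivatives,
\begin{equation}\label{test}
\frac{d}{dt}\int\eta_{w}\phi=\int\eta_{w}\big(\nabla\cdot(\phi b_{u})-(-\partial_{z}^{2})^{\beta}\phi\big)+\int\eta_{g}\phi.
\end{equation}
The same statements hold for $v$, with $f_{0}$ in place of $g$.
\end{lemma}

\begin{proof}
Let $u$ be the local smooth solution. Since
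$$P(\curl w\times u)=P\Big((u\cdot\nabla)w+\sum_{j}w_{j}\nabla u_{j}\Big),$$
the linear equation (\ref{weq}) is well posed in every $H^{s}$. The field $v=u-w$ solves it with $f_{0}$ in place of $g$. By uniqueness, $u$, $v$ and $w$ are invariant under rotations about the axis and reflections in planes through it, so they have no swirl. The curl of (\ref{weq}) is
\begin{equation}\label{etaeq}
\partial_{t}\eta_{w}+b_{u}\cdot\nabla\eta_{w}+(-\triangle_{X})^{\beta}\eta_{w}=\eta_{g}\quad\hbox{in }\R^{5}.
\end{equation}
The maximum principle gives the first part of (\ref{maxp}).

The weights $\chi_{\delta}=(1+\delta^{2}|X|^{2})^{-5/2}$ satisfy $|\nabla\chi_{\delta}|+|(-\triangle_{X})^{\beta}\chi_{\delta}|\lesssim\chi_{\delta}$ uniformly in $0<\delta<1$. Test (\ref{etaeq}) with $\chi_{\delta}$, apply Gronwall's inequality and let $\delta\to0$. This shows that $\eta_{w}$ is integrable, and testing with $\chi_{\delta}\phi$ then gives (\ref{test}).

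Now add the identities (\ref{test}) for $v$ and $w$ with $\phi=1$. Since $\partial_{z}G$ is odd,
\begin{equation}\label{odd}
\int\eta_{u}\nabla\cdot b_{u}=-2\int\eta_{u}(\partial_{z}G\ast\eta_{u})=0.
\end{equation}
Hence $\frac{d}{dt}\int\eta_{u}=\int\eta_{f}$, which implies the second part of (\ref{maxp}).

By Lemma \ref{bounds}, $u$ stays bounded. So does the stretching term $(\curl u\cdot\nabla)u=\eta_{u}u_{r}e_{\theta}$. By the maximum principle $\|\curl u\|_{\infty}$ grows at most linearly, and the solution is global.
\end{proof}

\subsection{A Localized Virial Inequality}
Up to constant factors, $\int\eta$ is the impulse of the flow and $\eta\varphi$ is an energy density. The next lemma compares the flux of the first with the second.

\begin{lemma}\label{virial}
Let $\eta$ and $u$ be as in Lemma \ref{bounds}. Let $\phi=\phi(z)$ be nondecreasing, and bounded together with two derivatives. Then
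$$\frac12\int\phi'\eta\varphi-C(M)\sup|\phi''|\leq\int\eta\,\nabla\cdot(\phi b_{u})\leq5\int\phi'\eta\varphi+C(M)\sup|\phi''|.$$
\end{lemma}

\begin{proof}
By Lemma \ref{bounds} and dominated convergence, we may assume that $\eta$ has compact support. From (\ref{BS}),
$$\nabla\cdot(\phi b_{u})=\phi'(2\varphi+y\cdot\nabla_{y}\varphi)-2\phi\,\partial_{z}\varphi.$$
Let a tilde denote evaluation at $\tilde X=(\tilde y,\tilde z)$, and put $Y=X-\tilde X$. We have
$$\nabla G(Y)=-3G(Y)\frac{Y}{|Y|^{2}},\qquad2y\cdot(y-\tilde y)=|y-\tilde y|^{2}+r^{2}-\tilde r^{2}.$$
Symmetrizing the terms which contain $z-\tilde z$ and $r^{2}-\tilde r^{2}$, we obtain
$$\int\eta\,\nabla\cdot(\phi b_{u})=\iint\eta\tilde\eta\,G(Y)(H_{1}+H_{2}+H_{3})\,dXd\tilde X,$$
where
$$H_{1}=\phi'\Big(2-\frac{3|y-\tilde y|^{2}}{2|Y|^{2}}\Big),\quad H_{2}=\frac{3(\phi-\tilde\phi)(z-\tilde z)}{|Y|^{2}},\quad H_{3}=-\frac{3(\phi'-\tilde\phi')(r^{2}-\tilde r^{2})}{4|Y|^{2}}.$$
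These satisfy
$$\tfrac12\phi'\leq H_{1}\leq2\phi',\qquad0\leq H_{2}\leq3\phi'+3|Y|\sup|\phi''|,\qquad|H_{3}|\leq(r+\tilde r)\sup|\phi''|.$$
It remains to note that $\iint\eta\tilde\eta|Y|^{-2}\leq C(M)$, and that $\int r\eta\varphi\leq C(M)$ by Lemma \ref{bounds}.
\end{proof}

\subsection{Fast Rings of Small Energy}
We now show that a small force acting far away can produce a large velocity at a prescribed place and time.

\begin{theorem}\label{ring}
Let $0<\beta<3/4$ and $f_{0}\in\mathcal F$, with $f_{0}=0$ if $\beta\leq1/2$. Let $z_{0}\in\R$, $t_{0},R,T>0$ and $0<\varepsilon<1$. There is $g\in\mathcal F$, supported in $(t_{0},t_{0}+\varepsilon)\times\{|x|>R\}$, such that the solutions $u_{0}$ and $u$ with zero initial value and forces $f_{0}$ and $f_{0}+g$ satisfy
\begin{equation}\label{small}
\|g\|_{L^{1}_{t}L^{2}_{x}}+\|g\|_{L^{3/2}_{t}L^{1}_{x}}+\|u-u_{0}\|_{L^{3}((0,T)\times\R^{3})}\leq\varepsilon,
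\end{equation}
and $|u|>1/\varepsilon$ at some point at distance less than $\varepsilon$ from $(t_{0},z_{0}e_{z})$.
\end{theorem}

\begin{proof}
Fix $m$ as in (\ref{m}) with $\int\eta_{*}=1$. Let $0\leq h\in C_{0}^{\infty}(0,\tau)$ have integral one. In this proof the positive constants $\tau,c_{0},c_{1}$ and $C$ depend only on $m$ and $\beta$. The symbols $O$, $o$ and $\approx$ refer to a parameter $\nu\to0$ and may depend on all the other data. Put
$$d=R+|z_{0}|+1,\qquad L=\frac{c_{1}}{\nu},\qquad D=\frac{L}{d},\qquad A=\frac{D^{2\beta-1}}{\nu},$$
so that $D\approx\nu^{-1}$ and $A\approx\nu^{-2\beta}$. Define
$$g(t,x)=A^{2}D\,h(s)\,m(x'),\qquad s=AD(t-t_{0}),\quad x'=D\big(x-(z_{0}-d)e_{z}\big).$$
For small $\nu$ this force has the required support. Because $\beta<3/4$,
\begin{equation}\label{gsmall}
\|g\|_{L^{1}_{t}L^{2}_{x}}\approx AD^{-3/2}\approx\nu^{\frac32-2\beta}\to0,\qquad\|g\|_{L^{3/2}_{t}L^{1}_{x}}\approx A^{4/3}D^{-8/3}\to0.
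\end{equation}

{\it Part 1. Uniform bounds.} Split $u=v+w$ as in Lemma \ref{global}. Since $\iint\eta_{g}\,dXdt=AD^{-3}\to0$, (\ref{maxp}) and Lemma \ref{bounds} give
$$\|v\|_{2}+\|v\|_{\infty}+\|v_{r}/r\|_{\infty}=O(1)$$
uniformly in time. Write $v=AV(s,x')$ and $w=AW(s,x')$. Then
\begin{equation}\label{Weq}
\partial_{s}W+\nu(-\triangle)^{\beta}W+P\big(\curl W\times(W+V)\big)=hPm,\qquad W|_{s=0}=0.
\end{equation}
Either $\beta>1/2$, so that $1/A=o(\nu)$, or $V=0$. In both cases
\begin{equation}\label{V}
\sup_{s}\big(\|V\|_{\infty}+\|V_{r}/r\|_{\infty}\big)=o(\nu).
\end{equation}
From now on $\eta$ and $\varphi$ belong to $W$, and $(r,z)$ are the coordinates of $x'$. The target $z_{0}e_{z}$ is the point $x'=Le_{z}$.

By (\ref{maxp}), $0\leq\eta\leq\sup\eta_{*}$. By (\ref{test}) with $\phi=1$, and (\ref{odd}) applied to $W$,
$$\frac{d}{ds}\int\eta\leq h+2\|V_{r}/r\|_{\infty}\int\eta,\qquad\hbox{where }\|V_{r}/r\|_{\infty}=O\Big(\frac{1}{AD}\Big).$$
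Thus $\int\eta\leq2$ for $s\leq1/\nu$, and $\int\eta=O(1)$ as long as $t\leq T$. So the bounds of Lemma \ref{bounds} hold for $W$ with a constant $C$ in the first range, and with a constant $O(1)$ in the second.

Let $q=3/(2\beta)>2$. For $t\leq T$ we get $\|w\|_{q}=AD^{-2\beta}\|W\|_{q}=O(1)$, and hence $\|u-u_{0}\|_{q}=O(1)$. By the H\"older and Sobolev inequalities and Lemma \ref{ws},
$$\int_{0}^{T}\|u-u_{0}\|_{3}^{3}dt\lesssim\int_{0}^{T}\|u-u_{0}\|_{q}\|u-u_{0}\|_{\dot H^{\beta}}^{2}dt=O\big(\|g\|^{2}_{L^{1}_{t}L^{2}_{x}}\big).$$
Together with (\ref{gsmall}), this proves (\ref{small}) for small $\nu$.

{\it Part 2. The energy persists.} For $s\leq1$, (\ref{Weq}) and the bounds above give
$$\frac{d}{ds}\langle W,Pm\rangle\geq h\|Pm\|_{2}^{2}-C,$$
with $C$ independent of $\tau$. Fix $\tau<1$ so small that this forces $\|W(\tau)\|_{2}\geq\frac12\|Pm\|_{2}$, which is positive because $\curl m\neq0$. For $\tau\leq s\leq1/\nu$, using $\langle\curl W\times W,W\rangle=0$ and (\ref{V}), we have
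$$\frac12\frac{d}{ds}\|W\|_{2}^{2}\geq-\nu\|W\|_{H^{1}}^{2}-\|V\|_{\infty}\|W\|_{H^{1}}^{2}\geq-C\nu.$$
By (\ref{energy}), there is $c_{0}\in(0,1)$, independent of $c_{1}$, such that for small $\nu$
\begin{equation}\label{lower}
\int\eta\varphi\geq c_{0}\qquad\hbox{for }\tau\leq s\leq s_{*}:=c_{0}/\nu.
\end{equation}
We now fix $c_{1}=c_{0}^{2}/200$.

{\it Part 3. The ring reaches the target.} Let $\Phi$ be a fixed smooth nondecreasing function, bounded together with two derivatives, and put $F_{\Phi}(s)=\int\eta\,\Phi(z/L)$. Apply the rescaled identity (\ref{test}) with $\phi=\Phi(z/L)$. The viscous term is $O(\nu L^{-2\beta})$, the terms containing $V$ are $o(\nu)$, and $\sup|\phi''|=O(\nu^{2})$. So Lemma \ref{virial} gives, for $0\leq s\leq s_{*}$,
\begin{equation}\label{two}
\frac{1}{2L}\int\Phi'\Big(\frac zL\Big)\eta\varphi-o(\nu)\leq F_{\Phi}'-h\int\eta_{*}\Phi\Big(\frac zL\Big)\leq\frac{5}{L}\int\Phi'\Big(\frac zL\Big)\eta\varphi+o(\nu).
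\end{equation}

Let $\kappa=\varepsilon/(2d)$, and let $\lambda>0$ be a small number independent of $\nu$. Suppose that
\begin{equation}\label{contra}
\varphi\leq\lambda\qquad\hbox{whenever }0\leq s\leq s_{*}\hbox{ and }L\leq z\leq(1+\kappa)L.
\end{equation}
We use (\ref{two}) three times.

First let $\Phi$ rise from $0$ to $1$ on $[1,1+\kappa]$, with $\Phi'\leq2/\kappa$. The source term vanishes for small $\nu$, and the upper bound gives
$$\int_{z>2L}\eta\leq\frac{C\lambda}{\kappa}+o(1)\qquad\hbox{for }s\leq s_{*}.$$
Next let $\Phi$ rise from $-1$ to $0$ on $[-2,-1]$. The source term vanishes again, and the lower bound gives
$$\int_{z<-2L}\eta\leq-F_{\Phi}\leq o(1)\qquad\hbox{for }s\leq s_{*}.$$
Since $\varphi\leq C$, we can fix $\lambda$ so that these two bounds and (\ref{lower}) imply, for small $\nu$,
$$\int_{|z|\leq2L}\eta\varphi\geq\frac{c_{0}}{2}\qquad\hbox{for }\tau\leq s\leq s_{*}.$$
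Finally take $\Phi=\arctan$. Then $\Phi'\geq1/5$ on $[-2,2]$ and $|F_{\Phi}|\leq\pi$, so
$$2\pi\geq F_{\Phi}(s_{*})-F_{\Phi}(\tau)\geq\frac{c_{0}(s_{*}-\tau)}{20L}-o(1)=10-o(1).$$
This is impossible, and therefore (\ref{contra}) fails for all small $\nu$.

At a point where (\ref{contra}) fails we have $r\leq C/\lambda$, since $r\varphi\leq C$. By (\ref{disc}), $W_{z}>2\lambda$ somewhere on the corresponding disc. In the original variables we have found a point with
$$|u|\geq2\lambda A-O(1),\qquad0\leq t-t_{0}\leq c_{0}D^{-2\beta},\qquad|x-z_{0}e_{z}|\leq\frac{\varepsilon}{2}+\frac{C}{\lambda D}.$$
Since $A\to\infty$ and $D\to\infty$, the theorem follows by taking $\nu$ small.
\end{proof}

\section{Singular Solutions of Generalized Navier-Stokes Equations}

To use rings with different axes, we must bring the fluid exactly to rest after each of them. We begin with this step.

\subsection{Several Technical Lemmas}

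\begin{lemma}\label{smoothing}
Let $0<\beta<1$ and $\delta,s>0$. There are $\varepsilon_{0},C>0$ such that every smooth solution on $[0,\infty)$ with $f=0$ and $\|u(0)\|_{2}\leq\varepsilon_{0}$ satisfies
$$\|u(t)\|_{H^{s}}\leq C\|u(0)\|_{2}\qquad\hbox{for }t\geq\delta.$$
\end{lemma}

\begin{proof}
Let $S_{N}$ be the multiplier $\chi(\xi/N)$, where $\chi$ is smooth and radial, $0\leq\chi\leq1$, $\chi=1$ on $B_{1}$ and $\chi=0$ outside $B_{2}$. Put $e_{N}=\langle(1-S_{N})u,u\rangle$. Then
$$\tfrac12e_{N}'+N^{2\beta}e_{N}\leq\langle u\cdot\nabla u,S_{N}u\rangle.$$
Write $u=v+w$ with $v=\Pi_{N/2}u$. Since $S_{N}$ acts as the identity on $v$ and on $v\cdot\nabla v$,
$$\langle u\cdot\nabla u,S_{N}u\rangle=\langle w\cdot\nabla v,(S_{N}-1)w\rangle+\tfrac12\langle[S_{N},v\cdot\nabla]w,w\rangle-\langle w\cdot\nabla S_{N}w,w\rangle.$$
In Fourier variables the commutator has the kernel $(\chi(\xi/N)-\chi(\xi'/N))\,i\xi'\cdot\widehat v(\xi-\xi')$. It vanishes unless $|\xi'|\leq3N$, so it is bounded by $C|\xi-\xi'||\widehat v(\xi-\xi')|$. Also $e_{N}\leq\|w\|_{2}^{2}\leq e_{N/4}$. Hence
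\begin{equation}\label{flux}
e_{N}'+2N^{2\beta}e_{N}\leq Ce_{N/4}\int_{|\xi|\leq2N}|\xi||\widehat u(\xi)|d\xi.
\end{equation}

Let $\sigma=s+3$ and $\theta=4^{-2\sigma}$. Put $N_{j}=4^{j}N_{0}$, $t_{0}=0$ and $t_{j}=t_{j-1}+N_{j}^{-2\beta}\log(2/\theta)$. Fix $N_{0}\geq1$ so large that $t_{j}\leq\delta$ for all $j$. With $\varepsilon=\|u(0)\|_{2}$, we claim that
$$e_{N_{j}}(t)\leq\varepsilon^{2}\theta^{j}\qquad\hbox{for }t\geq t_{j}.$$
For $j=0$ this follows from the energy equality. Assume it up to $j-1$. Applying the Cauchy-Schwarz inequality on $\{|\xi|\leq2N_{0}\}$ and on the shells $\{2N_{i}<|\xi|\leq2N_{i+1}\}$, $i<j$, we see that the integral in (\ref{flux}) with $N=N_{j}$ is at most $C\varepsilon N_{0}^{5/2}$ for $t\geq t_{j-1}$. Therefore
$$e_{N_{j}}(t)\leq\big(\theta/2+C\varepsilon N_{0}^{5/2}\big)\varepsilon^{2}\theta^{j-1}\qquad\hbox{for }t\geq t_{j}.$$
This proves the claim when $\varepsilon_{0}$ is small. The lemma follows by summing over the shells.
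\end{proof}

\begin{lemma}\label{control}
Let $1/2<\beta<1$ and $R,\delta,\varepsilon>0$. There is $\varepsilon_{0}>0$ with the following property. For every divergence free $a\in H^{\infty}$ with $\|a\|_{H^{4}}\leq\varepsilon_{0}$, there is a smooth solution on $[0,\infty)$ with initial value $a$ such that\\
(i) $f=0$ for $t$ near $0$, and $f=0$ on $[0,\infty)\times B_{R}$;\\
(ii) $u=f=0$ for $t\geq\delta$;\\
(iii) $\|u(t)\|_{H^{4}}+\|f(t)\|_{H^{4}}\leq\varepsilon$ for all $t$.
\end{lemma}

\begin{proof}
Let $0\leq\zeta\leq1$ be smooth, with $\zeta=0$ on $B_{R}$ and $\zeta=1$ outside $B_{R+1}$. On the divergence free fields in the range of $\Pi_{N}$, the operator $M_{N}g=\Pi_{N}P(\zeta g)$ is self-adjoint. By Theorem \ref{LS} it is bounded below by $e^{-CN}$.

Put $\gamma=\beta+1/2$, so that $1<\gamma<2\beta$. Let $N$ be large, let $\tau=4N^{\gamma-2\beta}$, and suppose that $\|a\|_{H^{4}}\leq e^{-N^{\gamma}}$. Let $h(t)=\tau^{-1}h_{1}(t/\tau)$, where $0\leq h_{1}\in C_{0}^{\infty}(0,1/2)$ is fixed and has integral one. On $[0,\tau]$ define
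$$f(t)=-h(t)\,\zeta\,M_{N}^{-1}e^{-t(-\triangle)^{\beta}}\Pi_{N}a.$$
For every $k$,
\begin{equation}\label{fbound}
\sup_{t}\sum_{j\leq k}\|\partial_{t}^{j}f(t)\|_{H^{k}}\leq e^{C_{k}N-N^{\gamma}}.
\end{equation}
The solution of $\partial_{t}v+(-\triangle)^{\beta}v=Pf$, $v(0)=a$, satisfies $\|v\|_{H^{4}}\leq e^{CN-N^{\gamma}}$ and
$$\Pi_{N}v(t)=\Big(1-\int_{0}^{t}h\Big)e^{-t(-\triangle)^{\beta}}\Pi_{N}a.$$
Thus $\Pi_{N}v=0$ and $f=0$ on $[\tau/2,\tau]$, and so $\|v(\tau)\|_{H^{4}}\leq e^{CN-3N^{\gamma}}$.

The space $H^{4}$ is an algebra, and the norm of $\nabla e^{-t(-\triangle)^{\beta}}$ on it is at most $Ct^{-1/(2\beta)}$, which is integrable near $0$. By Picard iteration, (\ref{NS}) has a solution on $[0,\tau]$ with $\|u-v\|_{H^{4}}\leq Ce^{2CN-2N^{\gamma}}$. Since $\gamma>1$, for large $N$ we obtain
$$\|u(\tau)\|_{H^{4}}\leq e^{-\frac32N^{\gamma}}.$$

Repeat this step with $N_{j}=(3/2)^{j/\gamma}N_{0}$, taking $\varepsilon_{0}=e^{-N_{0}^{\gamma}}$. For large $N_{0}$, the sum $t_{*}$ of the lengths of the steps is less than $\delta$, and (iii) holds. Set $u=f=0$ for $t\geq t_{*}$. By (\ref{fbound}), $f$ is smooth with values in $H^{\infty}$, also across $t_{*}$. The solution $u$ is continuous in $H^{4}$, so it is smooth by uniqueness and the continuation criterion.
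\end{proof}

\begin{lemma}\label{event}
Let $0<\beta<3/4$. Let $J\subset(0,\infty)$ be an open interval, $x_{0}\in\R^{3}$, $R,\varepsilon>0$ and $k\in\mathbb N$. There is a smooth solution on $\R$, with $u=f=0$ outside a compact subset of $J$, such that
$$\|f\|_{L^{1}_{t}L^{2}_{x}}+\|u\|_{L^{3}(\R^{1+3})}+\|\pi_{f}\|_{L^{3/2}(\R\times B_{R})}+\|f\|_{C^{k}(\R\times B_{R})}\leq\varepsilon$$
and $|u|>1/\varepsilon$ somewhere in $J\times B(x_{0},\varepsilon)$. If $\beta>1/2$, we can take $f=0$ on $\R\times B_{R}$.
\end{lemma}

\begin{proof}
Choose $t_{0}<t_{1}<t_{2}<t_{3}$ in $J$. Apply Theorem \ref{ring} with $f_{0}=0$, $z_{0}=0$, $T=t_{3}$, radius $R+|x_{0}|+1$ and a small parameter $\varepsilon'$. Then translate by $x_{0}$. The force vanishes on $B_{R+1}$ and for $t\geq t_{1}$, the required large value is attained before $t_{1}$, and $\|u(t_{1})\|_{2}\leq\varepsilon'$. By Lemma \ref{smoothing},
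$$\|u(t)\|_{H^{2k+4}}\leq C\varepsilon'\qquad\hbox{for }t\geq t_{2}.$$

If $\beta>1/2$, continue the solution from time $t_{2}$ by Lemma \ref{control}, with $\delta=t_{3}-t_{2}$.

If $\beta\leq1/2$, replace $u$ by $\vartheta(t)u$, where $\vartheta$ is smooth, equal to $1$ for $t\leq t_{2}$ and to $0$ for $t\geq t_{3}$. This adds the force $\vartheta'u+(\vartheta^{2}-\vartheta)P(u\cdot\nabla u)$. Expressing time derivatives through the equation, we see that it is $O(\varepsilon')$ in $C^{k}$ and in $L^{\infty}_{t}L^{2}_{x}$.

In both cases the estimate follows from (\ref{small}) and (\ref{pif}) once $\varepsilon'$ is small.
\end{proof}

\subsection{Singular Sets of Positive Measure}
We can now prove the main result.

\begin{theorem}\label{main}
Let $0<\beta<3/4$ and $\varepsilon,R_{0}>0$. Let $K\subset(0,\infty)$ be a nonempty closed nowhere dense subset of $\R$. There is $f\in C^{\infty}(\R^{1+3})$, vanishing for $t\leq0$ and with $\|f\|_{L^{1}_{t}L^{2}_{x}}\leq\varepsilon$, such that the following hold.\\
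(i) The system (\ref{NS}) with $a=0$ has exactly one Leray-Hopf solution $u$. It is continuous in $L^{2}$ and suitable, with equality in (\ref{EI}) and (\ref{LEI}), and $p\in L^{3/2}_{loc}$.\\
(ii) The solution is smooth on $((0,\infty)\setminus K)\times\R^{3}$, and $S(u)=K\times\R^{3}$.\\
(iii) For every $t_{0}\in K$ and every $N$, as $\rho\to0$,
$$\sup_{|t-t_{0}|<\rho}\|u(t)\|_{2}^{2}+\int_{|t-t_{0}|<\rho}\big(\|u\|_{\dot H^{\beta}}^{2}+\|u\|_{3}^{3}+\|p_{u}\|_{3/2}^{3/2}\big)dt=O(\rho^{N}).$$
(iv) If $\beta>1/2$, then $f=0$ on $\R\times B_{R_{0}}$.
\end{theorem}

\begin{proof}
Choose a sequence $(s_{j},x_{j})$, $j\geq1$, every tail of which is dense in $K\times\R^{3}$. Since $K$ is closed and nowhere dense, we can choose successively open intervals $J_{j}\subset(s_{j}-1/j,s_{j})$ whose closures are pairwise disjoint and lie in $(0,\infty)\setminus K$. Put $d_{j}=\operatorname{dist}(J_{j},K)\in(0,1)$.

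Let $w_{j}$, with force $g_{j}$, be given by Lemma \ref{event} for the interval $J_{j}$, the point $x_{j}$, $R=R_{0}+j$, $k=j$ and a parameter
$$\varepsilon_{j}\leq2^{-j}\min\{\varepsilon,d_{j}^{\,j}\}.$$
The supports in time are disjoint. Hence $u_{j}=w_{1}+\cdots+w_{j}$ is a smooth solution with force $f_{j}=g_{1}+\cdots+g_{j}$. We choose each $\varepsilon_{j}$, after the preceding ones, so small that (\ref{fast}) holds with $T_{j}=j+1$.

The series $f=\sum g_{j}$ converges in $C^{k}(\R\times B_{R})$ for all $k$ and $R$. So $f$ is smooth, and (iv) holds. The series $\sum\pi_{g_{j}}$ converges in $L^{3/2}_{loc}$. Lemma \ref{limit} now gives (i), with $u=\sum w_{j}$.

A compact interval disjoint from $K$ meets only finitely many $J_{j}$, so $u$ is smooth for $t\notin K$. Every neighborhood of a point of $K\times\R^{3}$ contains $J_{j}\times B(x_{j},\varepsilon_{j})$ for infinitely many $j$. On such a set $u=w_{j}$ is continuous, and $|u|$ exceeds $2^{j}$ somewhere. This proves (ii).

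If $t_{0}\in K$ and $J_{j}$ meets $(t_{0}-\rho,t_{0}+\rho)$, then $d_{j}<\rho$. For small $\rho$ this forces $j\geq N$, and hence $\varepsilon_{j}\leq2^{-j}\rho^{N}$. The norms of $w_{j}$ in $L^{\infty}_{t}L^{2}_{x}$, $L^{2}_{t}\dot H^{\beta}_{x}$ and $L^{3}_{t,x}$ are at most $\varepsilon_{j}$. Since $\|p_{u}\|_{3/2}\lesssim\|u\|_{3}^{2}$, (iii) follows.
\end{proof}

\begin{remark}
By (iii), the scaled energy, dissipation and $L^{3}$ norm vanish to infinite order at every singular point. So no $\varepsilon$-regularity criterion in terms of these quantities holds for $\beta<3/4$. The same is true of the Carleson part of the norm of the solution space $X^{\beta}_{\alpha;T}$ in \cite{LZ}. Indeed, for $t_{0}\in K$ and $0<\alpha<\beta$ we have $u(t_{0})=0$ and
$$\sup_{x}\ \rho^{2\alpha+2\beta-5}\int_{0}^{\rho^{2\beta}}\!\!\int_{B(x,\rho)}|u(t_{0}+t,y)|^{2}\,t^{-\alpha/\beta}dydt=O(\rho^{N})\quad\hbox{for all }N.$$
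\end{remark}

\subsection{Singularities at Every Time}
In Theorem \ref{main} the regular times form an open dense set. Rings with a common axis need no return to rest, and with them every interval of regularity can be removed.

\begin{theorem}\label{axis}
Let $1/2<\beta<3/4$ and $\varepsilon,R_{0}>0$. There is $f\in C^{\infty}(\R^{1+3})$, vanishing for $t\leq0$ and on $\R\times B_{R_{0}}$, with $\|f\|_{L^{1}_{t}L^{2}_{x}}\leq\varepsilon$, such that (i) of Theorem \ref{main} holds and
$$S(u)\supset(0,\infty)\times\R e_{z}.$$
\end{theorem}

\begin{proof}
Let $(t_{j},z_{j})$, $j\geq1$, be dense in $(0,\infty)\times\R$, and choose $T_{j}\uparrow\infty$ with $T_{j}>t_{j}+1$. Start from $f_{0}=0$. Given $f_{j-1}\in\mathcal F$, apply Theorem \ref{ring} to it with the target $(t_{j},z_{j}e_{z})$, $R=R_{0}+j$, $T=T_{j}$ and a parameter $\varepsilon_{j}\leq2^{-j}\min\{1,\varepsilon\}$. We obtain $f_{j}=f_{j-1}+g_{j}\in\mathcal F$. Its solution $u_{j}$ satisfies $|u_{j}|>2^{j}$ on a nonempty open set $E_{j}$ within distance $2^{-j}$ of the target. We take $\varepsilon_{j}$ so small that (\ref{fast}) holds and
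$$\varepsilon_{j}\leq2^{-j}|E_{i}|^{1/3}\qquad\hbox{for }1\leq i<j.$$

On each set $\R\times B_{R}$ the series $f=\sum g_{j}$ has only finitely many nonzero terms, so $f$ is smooth. By (\ref{pif}) and (\ref{small}), $\sum\pi_{g_{j}}$ converges in $L^{3/2}_{loc}$. Lemma \ref{limit} gives (i). Moreover $\|u-u_{j}\|_{L^{3}(E_{j})}<|E_{j}|^{1/3}$, so $|u|>2^{j}-1$ on a subset of $E_{j}$ of positive measure. Every neighborhood of a point of $(0,\infty)\times\R e_{z}$ contains infinitely many $E_{j}$, and the theorem follows.
\end{proof}

\section{Partial Regularity of Generalized Navier-Stokes Equations}

We finally show that the exponent $3/4$ cannot be increased, by adapting the induction on scales of \cite{CKN}. Finer bounds on the dimension of the singular set are given in \cite{TY,RWW}.

\begin{theorem}\label{pos}
Let $3/4\leq\beta<1$ and $f\in L^{1}_{t}L^{2}_{x}\cap L^{\infty}_{loc}(\R^{1+3}_{+})$. Then the singular set of every suitable solution of (\ref{NS}) has Lebesgue measure zero.
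\end{theorem}

\begin{proof}
For almost every $(t_{0},x_{0})$, the means of $|u|^{3}+|p_{u}|^{3/2}$ over the cylinders $\{|t-t_{0}|<\rho^{2\beta},\ |x-x_{0}|<\rho\}$ stay bounded as $\rho\to0$. We prove that such a point is not singular.

All radii below are powers of $2$. Fix $\rho_{1}\leq1/4$ with $(2\rho_{1})^{2\beta}<t_{0}/2$, and let $\rho_{0}\leq\rho_{1}$ be chosen later. Let $|t-t_{0}|<\rho_{0}^{2\beta}$ and $|x-x_{0}|<\rho_{0}$. For $\rho\leq\rho_{1}$, put $Q_{\rho}=(t-\rho^{2\beta},t)\times B(x,\rho)$ and
\begin{align*}
\mathcal A(\rho)&=\rho^{-3}\operatorname*{ess\,sup}_{t-\rho^{2\beta}<s<t}\int_{B(x,\rho)}|u(s)|^{2}+\rho^{-3}\int_{Q_{\rho}}\mathcal D(u),\\
\Theta(\rho)&=\frac{1}{|Q_{\rho}|}\int_{Q_{\rho}}\big(|u|^{3}+|p_{u}-\bar p_{\rho}|^{3/2}\big),
\end{align*}
where $\bar p_{\rho}(s)$ is the mean of $p_{u}(s)$ over $B(x,\rho)$. Constants may depend on $u$, $f$, $(t_{0},x_{0})$ and $\rho_{1}$, but not on $\rho_{0}$, on $(t,x)$ or on the running radius. By the choice of $(t_{0},x_{0})$,
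\begin{equation}\label{start}
\Theta(\rho)\leq C\qquad\hbox{for }\rho_{0}\leq\rho\leq\rho_{1}.
\end{equation}

{\it Part 1. The energy.} We claim that for $\ell\leq\rho_{1}$
\begin{equation}\label{A}
\mathcal A(\ell)\leq C+C\sum_{\ell\leq\rho\leq\rho_{1}}\rho^{2\beta-1}\Theta(\rho).
\end{equation}
Test (\ref{LEI}) with $\Psi(s,y)=K^{\beta}_{t-s+\ell^{2\beta}}(y-x)$. This is allowed because all the terms are integrable in space. For almost every $t_{1}\in(t_{0}/8,t_{0}/4)$ and $t'\in(t_{1},t)$ we get
$$\int|u(t')|^{2}\Psi+\int_{t_{1}}^{t'}\!\!\int\mathcal D(u)\Psi\leq C+\int_{t_{1}}^{t'}\!\!\int\big((|u|^{2}+2p_{u})u\cdot\nabla\Psi+2u\cdot Pf\,\Psi\big).$$

Use a dyadic partition of unity to write $\Psi=\sum_{\ell\leq\rho\leq\rho_{1}}\Psi_{\rho}+\Psi_{\infty}$ for $s<t$. By (\ref{kernel}) we can arrange that $\Psi_{\rho}$ vanishes outside $Q_{\rho}$, that $|\nabla\Psi_{\rho}|\lesssim\rho^{-4}$, and that $|\nabla\Psi_{\infty}|\leq C$. In the term with $\Psi_{\rho}$ we may subtract $\bar p_{\rho}$ from $p_{u}$, since $u$ is divergence free. So the flux is bounded by the right side of (\ref{A}).

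For the force, write $f=f'+f''$ with $f'=f1_{B(x_{0},2)}$. Then $\|Pf'(s)\|_{6}\leq C$. On $B(x_{0},1)$ we have $|Pf''|\lesssim\|f(s)\|_{2}$, and outside this ball $\Psi\leq C$. Hence
$$\Big(\int|Pf|^{2}\Psi\,dy\Big)^{1/2}\leq C(t-s)^{-1/(4\beta)}+C\|f(s)\|_{2},$$
which is integrable in $s$. The force term is therefore at most $C\operatorname*{ess\,sup}_{t_{1}<s<t}(\int|u|^{2}\Psi)^{1/2}$ and can be absorbed on the left. Since $\Psi\gtrsim\ell^{-3}$ on $Q_{\ell}$, (\ref{A}) follows.

{\it Part 2. The cubic terms.} We claim that for $\ell\leq\rho_{1}$
\begin{equation}\label{Theta}
\Theta(\ell/2)\leq C_{1}\Big(1+\max_{\ell\leq\rho\leq\rho_{1}}\mathcal A(\rho)\Big)^{3/2}.
\end{equation}
On a unit cylinder, $L^{\infty}_{t}L^{2}_{x}\cap L^{2}_{t}H^{\beta}_{x}$ embeds in $L^{2+4\beta/3}$. This exponent is at least $3$ precisely when $\beta\geq3/4$. After rescaling, the mean of $|u|^{3}$ over $Q_{\ell}$ is at most $C\mathcal A(\ell)^{3/2}$. The Calder\'on-Zygmund inequality gives the same bound for the part of $p_{u}$ generated by $u1_{B(x,\ell)}$. For $t-\ell^{2\beta}<s<t$, the oscillation of the remaining part over $B(x,\ell/2)$ is at most
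$$C\ell\int_{|y-x|>\ell}\frac{|u(s,y)|^{2}}{|y-x|^{4}}dy\leq C+C\sum_{\ell\leq\rho\leq\rho_{1}}\frac{\ell}{\rho}\mathcal A(\rho).$$
This proves (\ref{Theta}).

{\it Part 3. Induction.} Let $\ell\leq\rho_{0}$, and suppose that $\Theta(\rho)\leq M$ for $\ell\leq\rho<\rho_{0}$. For $\ell=\rho_{0}$ this assumption is empty. By (\ref{start}) and (\ref{A}),
$$\mathcal A(\rho)\leq C_{2}+C_{2}M\rho_{0}^{2\beta-1}\qquad\hbox{for }\ell\leq\rho\leq\rho_{1}.$$
Take $M=C_{1}(2+C_{2})^{3/2}$, and then $\rho_{0}$ so small that $C_{2}M\rho_{0}^{2\beta-1}\leq1$. Then (\ref{Theta}) gives $\Theta(\ell/2)\leq M$. By induction, $\Theta(\rho)\leq M$ for all $\rho<\rho_{0}$ and all $(t,x)$ in a neighborhood of $(t_{0},x_{0})$. Lebesgue's differentiation theorem shows that $|u|^{3}\leq M$ almost everywhere in that neighborhood.
\end{proof}

\end{document}
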